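\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}

\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\bir}{\dashrightarrow}
\newcommand{\heading}[1]{\vspace{0.4cm}\textbf{\textsf{#1}}}

\title{Descent of nef divisors and volume of generalised pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Birkar's theorem that the nef parts of generalised lc pairs of
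general type, with fixed dimension, DCC coefficients and bounded volume, descend to a
bounded family of birational models. The original proof builds a tower of bounded crepant
models and bounds its length. We work with a single model, and show that it is bounded by
writing down a usual boundary on it, obtained from one multiplier ideal.

We then deduce the DCC of volumes of generalised pairs. Here Higman's lemma takes the place
of the usual induction over toroidal blowups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{\bf Introduction}

The ground field is algebraically closed and has characteristic zero.

\heading{Background.}
A generalised pair $(X,B+M)$ carries a nef divisor $M'$ on some birational model $X'$ of $X$.
When $K_X+B+M$ is big of bounded volume, the effective birationality theorem of Birkar and
Zhang \cite{BZ} provides a bounded birational model of $(X,B)$. It gives no control over the
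blowups of that model needed to reach one on which $M'$ lives. Filipazzi \cite{Fi} obtained
such control for surfaces, and Birkar \cite{B} in every dimension. Birkar's descent theorem
is the central result of \cite{B}, and the other theorems of that paper are derived from it.
Our aim is to prove it by a simpler method.

\heading{Descent of nef divisors.}
For $d\in\N$ and $\Phi\subset\R^{\ge0}$, write $\mathcal G_{glc}(d,\Phi)$ for the set of
$d$-dimensional projective generalised lc pairs $(X,B+M)$ such that
\begin{itemize}
\item $K_X+B+M$ is big,
\item $B$ has coefficients in $\Phi$, and
\item the nef part is $M'=\sum\mu_iM_i'$, with $M_i'$ nef Cartier and $0<\mu_i\in\Phi$.
\end{itemize}

\begin{thm}[{\cite[Theorem 1.2]{B}}]\label{t-descent}
Fix $d\in\N$, a DCC set $\Phi\subset\R^{\ge0}$, and $v\in\R^{>0}$. These data determine a
bounded set of couples $\mathcal P$ with the following property. For every
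$(X,B+M)\in\mathcal G_{glc}(d,\Phi)$ with nef part $\sum\mu_iM_i'$ and
$\vol(K_X+B+M)<v$, one can find a log smooth
$(\overline X,\overline\Sigma)\in\mathcal P$ and a birational map $\overline X\bir X$ so that
\begin{itemize}
\item the divisors contracted by $\overline X\bir X$ and the components of the birational
transform of $B$ all lie in $\overline\Sigma$,
\item every $M_i'$ descends to a divisor $\overline M_i$ on $\overline X$, and
\item there is a very ample $\overline H\le\overline\Sigma$ with
$\overline H-\sum\mu_i\overline M_i$ pseudo-effective.
\end{itemize}
\end{thm}

The theorem quickly reduces to the case of one nef Cartier divisor $L$ of bounded degree,
given on a model of a bounded smooth variety $X$. Put $n=2d+2$. One MMP produces a birational
morphism $f\colon Z\to X$, with reduced exceptional divisor $\Gamma_Z$, such that $L$ descends
to $L_Z=f^*L_X-E_Z$ and $K_Z+\Gamma_Z-nE_Z$ is ample over $X$. Adjunction bounds the
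coefficients of $E_Z$. This model and this bound are due to Birkar
\cite[Proposition 3.5]{B}, and we reprove them in Proposition \ref{p-model}.

From there, \cite{B} goes on to bound a crepant model at a generalised lc threshold, to prove
that such thresholds lie in a finite set, to iterate the construction into a tower, and to
bound the length of the tower by ACC \cite[3.6--3.12]{B}. This relies on the bound for lc
thresholds from the proof of the BAB conjecture \cite{B-BAB}, and on boundedness of crepant
models \cite{B-lcyf}.

We replace these four steps by one, Proposition \ref{p-bounded}, which says that $Z$ itself is
bounded. For a fixed large $m$, let $G$ be a general divisor of bounded degree in the
multiplier ideal of $mE_Z$, let $H$ be a general very ample divisor of suitable bounded degree,
and set
$$
\Delta=\Gamma_Z-nE_Z+\frac n{m+1}f^*(G+H).
$$
The exceptional part of $f^*G$ lies between $mE_Z-K_{Z/X}$ and $mE_Z$, and the same holds on
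higher models. The lower bound keeps the coefficients of $\Delta$ positive and away from zero.
The upper bound makes $(Z,\Delta)$ uniformly klt. So $Z$ is bounded by a theorem of Hacon,
M\textsuperscript{c}Kernan and Xu on usual pairs. The results of \cite{B-BAB} and \cite{B-lcyf}
are not needed, even indirectly, and no lc threshold appears in our argument.

Approximation by multiplier ideals is an idea of Demailly. Lemma \ref{l-ideal} is a version of
the argument in \cite{DEL}; see \cite{BFJ} for its use with nef b-divisors. The closest recent
work is that of Jiao \cite{J}. He bounds the birational morphisms $f\colon Z\to\PP^d$ for which
some $\epsilon$-lc pair $(Z,B)$ has $K_Z+B$ nef over $\PP^d$ and $\deg f_*B$ bounded. He too
passes from a bound on discrepancies, through multiplier ideals, to a boundary with
coefficients bounded from below. Applied to a relative minimal model of $K+nL$, his theorem
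gives another route to descent over $\PP^d$. That route is longer, because he allows arbitrary
coefficients: it needs an induction on dimension by projections, a threshold estimate, and the
boundedness theorem of \cite{B-pol}. We do not use his results.

\heading{DCC of volumes.}
We also give a short proof of the first application of descent.

\begin{thm}[{\cite[Theorem 1.1]{B}}]\label{t-dcc}
Fix $d\in\N$ and a DCC set $\Phi\subset\R^{\ge0}$. As $(X,B+M)$ ranges over
$\mathcal G_{glc}(d,\Phi)$, the numbers $\vol(K_X+B+M)$ form a DCC set.
\end{thm}

Following \cite{HMX1}\cite{Fi}\cite{B}, we use deformation invariance of volumes to reduce to
pairs lying over one log smooth couple. In those papers this case is settled by an induction
which improves a limit b-divisor by toroidal blowups. We observe that it follows from the
combinatorial fact behind Maclagan's theorem on antichains of monomial ideals
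\cite{Mac}\cite{AP}.

\section{\bf Preliminaries}

We use the terminology of \cite{KM}, together with the negativity lemma, Kawamata--Viehweg
vanishing and the base point free theorem. Log discrepancies are written $a(D,X,B)$, and
\emph{$t$-lc} means that all of them are at least $t$. The coefficient of a prime divisor $D$
in $B$ is $\mu_DB$. For a birational morphism $f\colon Z\to X$ with $X$ smooth, we put
$K_{Z/X}=K_Z-f^*K_X$. This is effective, and its components are exactly the exceptional
divisors of $f$.

\subsection{Divisors and volumes}\label{ss-vol}
We write $D\preceq D'$ when $D'-D$ is pseudo-effective. Volume is continuous on numerical
classes, is monotone for $\preceq$, and does not decrease under birational pushdown. Let $D,H$
be nef divisors on a projective variety of dimension $d$. Then
\begin{enumerate}
\item $D\cdot H^{d-1}\le(D+H)^d=\vol(D+H)$;
\item if $H$ is big and Cartier and $b>d\,(D\cdot H^{d-1})$, then $D\preceq bH$, by Siu's
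inequality \cite[Theorem 2.2.15]{Laz}.
\end{enumerate}

\subsection{Descent}\label{ss-descent}
An $\R$-Cartier divisor $L$ on $W$ \emph{descends} to a birational model $Z$ as $L_Z$ if $L_Z$
is $\R$-Cartier and the two divisors have the same pullback to a common resolution. Suppose
$L$ is nef and $\phi\colon W\to X$ is a birational morphism of projective varieties with $X$
smooth. By the negativity lemma, the exceptional divisor $\phi^*\phi_*L-L$ is effective. It
depends linearly on $L$, and it vanishes exactly when $L$ descends to $X$. So if a positive
combination of nef divisors descends to a smooth model, then each of them does.

\subsection{Generalised pairs}\label{ss-gpairs}
A projective generalised pair $(X,B+M)$ is given by a birational morphism
$\phi\colon X'\to X$ of normal projective varieties, an $\R$-divisor $B\ge0$ on $X$, and a nef
$\R$-divisor $M'$ on $X'$, such that $K_X+B+M$ is $\R$-Cartier for $M=\phi_*M'$. One is free to
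pull $M'$ back to a higher model. Take $\phi$ to be a log resolution of $(X,B)$, and let $B'$ be
the birational transform of $B$ plus the reduced exceptional divisor. The pair is
\emph{generalised lc} if the coefficients of $B$ are at most $1$ and
$$
K_{X'}+B'+M'\ge\phi^*(K_X+B+M).
$$
The two sides then have equal volume, as their difference is effective and exceptional.

\subsection{Extremal rays and adjunction}\label{ss-mmp}
Let $(Z,\Gamma)$ be a projective lc pair of dimension $d$.

(1) Each $(K_Z+\Gamma)$-negative extremal ray is spanned by a curve $C$ with
$-(K_Z+\Gamma)\cdot C\le2d$. A line bundle of degree zero on $C$ is the pullback of a line
bundle under the contraction of the ray \cite[Theorem 3.7]{KM}\cite[Theorem 1.1]{Fu}.

(2) If $\Gamma$ is reduced and $F^\nu$ is the normalisation of a component, then
$(K_Z+\Gamma)|_{F^\nu}=K_{F^\nu}+\Gamma_{F^\nu}$, where $(F^\nu,\Gamma_{F^\nu})$ is lc with
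coefficients in the DCC set $\{1-\frac1j\mid j\in\N\}\cup\{1\}$ \cite[Lemma 4.1]{HMX2}.

\subsection{Bounded families}
A \emph{couple} $(X,\Sigma)$ is a normal projective variety with a reduced divisor. A set of
$d$-dimensional couples is \emph{bounded} if each member has a very ample divisor $A$ with
$A^d$ and $\Sigma\cdot A^{d-1}$ below a common bound. Equivalently, its members occur as fibres
of finitely many projective families. The next lemma is the standard fact that bounded families
have bounded resolutions.

\begin{lem}\label{l-res}
For $d,r\in\N$ there is $s\in\N$ with the following property. Let $V$ be a projective variety
of dimension $d$, possibly not normal, $H$ a very ample divisor, and $S$ a finite union of
subvarieties of codimension one, with $H^d\le r$ and $S\cdot H^{d-1}\le r$. Then there are a log
smooth couple $(Y,\Sigma)$, a birational morphism $g\colon Y\to V$, and a very ample $A$ on $Y$
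such that
\begin{itemize}
\item $\Sigma$ contains $g^{-1}(S)$ and the exceptional divisors of $g$, and
\item $A^d\le s$, and each of $K_Y$, $\Sigma$, $g^*H$ is $\preceq A$.
\end{itemize}
\end{lem}
\begin{proof}
Using Chow varieties, the $(V,S)$ occur as fibres of finitely many projective families. We may
assume that the base of such a family is irreducible and that these fibres are dense in it.
Take a log resolution of the generic fibre, and a very ample $A$ on it for which the three
differences are ample. These data spread out over a dense open subset of the base. Conclude by
Noetherian induction.
\end{proof}

\subsection{Known results on birationality and boundedness}
The following two theorems are the only boundedness results that we quote.

\begin{thm}[Birkar--Zhang]\label{t-BZ}
For $d\in\N$ and a DCC set $\Phi\subset\R^{\ge0}$ there is $m\in\N$ with the following property.
Suppose that
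\begin{itemize}
\item $(X,B)$ is a projective lc pair of dimension $d$ with coefficients in $\Phi$,
\item $M=\sum\mu_iM_i$ with $M_i$ nef Cartier divisors on $X$ and $\mu_i\in\Phi$, and
\item $K_X+B+M$ is big.
\end{itemize}
Then on some resolution $\pi\colon W\to X$ there is a base point free divisor
$H\preceq m\pi^*(K_X+B+M)$ defining a birational morphism. In particular,
$\vol(K_X+B+M)\ge m^{-d}$.
\end{thm}

If $pM$ is Cartier for a fixed $p$, then \cite[Theorem 1.3]{BZ} says that
$|\lfloor m(K_X+B+M)\rfloor|$ is birational for a fixed $m$, and $H$ is its movable part. In
general, \cite[Theorem 8.1]{BZ} gives a fixed $e\in(0,1)$ such that $K_X+eB+eM$ is big. Choose
$p$ with $\lfloor p\mu\rfloor/p\ge e\mu$ for all $\mu\in\Phi$, and replace each $\mu_i$ by
$\lfloor p\mu_i\rfloor/p$ to return to the first case.

\begin{thm}[Hacon--M\textsuperscript{c}Kernan--Xu]\label{t-HMX}
\leavevmode
\begin{enumerate}
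\item \cite[Lemma 3.2]{HMX1} If $(X,S)$ is a couple of dimension $d$ and $H$ is a base point
free divisor defining a birational morphism, then
$$
S\cdot H^{d-1}\le2^d\vol(K_X+S+(4d+2)H).
$$
\item \cite[Theorem 1.6]{HMX2} Fix $d\in\N$, $t>0$, and a bounded set of couples $\mathcal Q$.
Consider the projective $t$-lc pairs $(Z,\Delta)$ of dimension $d$ such that $K_Z+\Delta$ is
ample, the non-zero coefficients of $\Delta$ are at least $t$, and
$(X,\Supp f_*\Delta)\in\mathcal Q$ for some birational morphism $f\colon Z\to X$. Then the couples
$(Z,\Supp\Delta)$ are bounded.
\item \cite[Theorem 1.8]{HMX1} If an lc pair $(U,B)$ with rational coefficients is projective
and log smooth over a smooth variety $T$, then $\vol(K_{U_t}+B_t)$ does not depend on $t\in T$.
\end{enumerate}
\end{thm}

\subsection{Multiplier ideals}
The multiplier ideal of a $\Q$-divisor $D\ge0$ on a smooth variety $X$ is
$\cJ(D)=\pi_*\cO_U(K_{U/X}-\lfloor\pi^*D\rfloor)$, where $\pi\colon U\to X$ is a log resolution.
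It equals $\cO_X(-D)$ when $D$ is integral. The subadditivity theorem
\cite{DEL}\cite[Theorem 9.5.20]{Laz} states that $\cJ(D_1+D_2)\subseteq\cJ(D_1)\cJ(D_2)$.

Let $\phi\colon W\to X$ be a birational morphism of smooth projective varieties of dimension
$d$, and let $L$ be a nef Cartier divisor on $W$. Put
$$
L_X=\phi_*L,\qquad E=\phi^*L_X-L,\qquad \cJ_L=\phi_*\cO_W(K_{W/X}-E)\subseteq\cO_X.
$$
The ideal $\cJ_L$ does not change if $L$ is pulled back to a higher smooth model. So we may
assume that $\cJ_L\cdot\cO_W=\cO_W(-J)$ for a divisor $J\ge0$.

\begin{lem}\label{l-ideal}
In this notation, for any very ample divisor $A$ on $X$,
\begin{enumerate}
\item $\cJ_L\otimes\cO_X(K_X+L_X+(d+1)A)$ is generated by global sections, and
\item $E-K_{W/X}\le J\le E$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The twist of this sheaf by $-iA$ is $\phi_*\cO_W(K_W+L+(d+1-i)\phi^*A)$. For $1\le i\le d$
its $i$-th cohomology is zero, by relative and absolute Kawamata--Viehweg vanishing. Now apply
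Castelnuovo--Mumford regularity \cite[Theorem 1.8.5]{Laz}.

(2) The first inequality holds by the definition of $\cJ_L$. As $L+\phi^*A$ is nef and big,
there is $0\le D'\sim_\Q L+\phi^*A$ with $\lfloor D'\rfloor=0$. Since
$E+D'\sim_\Q\phi^*(L_X+A)$, we have $E+D'=\phi^*D$ for $D=\phi_*D'$. In particular
$\phi^*D\ge E$, so $\cJ(D)\subseteq\cJ_L$. Choose $k\in\N$ with $kD$ integral. By subadditivity,
$$
\cO_X(-kD)=\cJ(kD)\subseteq\cJ(D)^k\subseteq\cJ_L^k.
$$
Hence $J\le\phi^*D=E+D'$, and rounding down gives $J\le E$.
\end{proof}

\section{\bf Descent of nef divisors}

\subsection{A model on which the nef divisor lives}\label{ss-setup}
Fix $d,r\in\N$ and put $n=2d+2$. In the next two propositions we assume that
\begin{itemize}
\item $\phi\colon W\to X$ is a birational morphism of smooth projective varieties of
dimension $d$,
\item $L$ is a nef Cartier divisor on $W$, with $L_X=\phi_*L$ and $E=\phi^*L_X-L$, and
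\item $A$ is very ample on $X$, with $A^d\le r$, $K_X\preceq A$ and $L_X\preceq A$.
\end{itemize}
We may replace $W$ by a higher model at any time. The first proposition, including its proof,
is adapted from \cite[Proposition 3.5]{B}; the MMP in Step 1 goes back to \cite[Lemma 4.4]{BZ}.

\begin{prop}\label{p-model}
There is a birational morphism $f\colon Z\to X$ from a normal projective variety, with reduced
exceptional divisor $\Gamma_Z$, such that
\begin{enumerate}
\item $L$ descends to $Z$ as a Cartier divisor $L_Z=f^*L_X-E_Z$,
\item $(Z,\Gamma_Z)$ is lc and $K_Z+\Gamma_Z-nE_Z$ is ample over $X$,
\item $K_{Z/X}+\Gamma_Z\le nE_Z$, and
\item $E_Z\le c\Gamma_Z$, where $c\in\N$ depends only on $d,r$.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Step 1.} We begin by running an MMP. We may assume that $\Gamma=\Supp E$ has simple normal
crossings. Put $P=L+\phi^*A$. For a small rational $\eta>0$, write
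$$
\Gamma+(n-1)P=(\Gamma-\eta E)+\big((n-1-\eta)L+\phi^*((n-1)A+\eta L_X)\big).
$$
The first summand is a klt boundary and the second is nef and big. So there is a big boundary
$\Theta\sim_\Q\Gamma+(n-1)P$ with $(W,\Theta)$ klt. Run an MMP on $K_W+\Theta$ with scaling of an
ample divisor. It terminates by \cite[Corollary 1.4.2]{BCHM}.

We claim that each model $U$ in this MMP maps to $X$, that $(U,\Gamma_U)$ is lc, and that $L$
descends to $U$ as a Cartier divisor. (Subscripts denote pushdowns.) Assume this for $U$, and
let $R$ be the next ray to be contracted. As $P_U$ is nef, $R$ is $(K_U+\Gamma_U)$-negative. By
\ref{ss-mmp}(1) it is spanned by a curve $C$ with
$$
(2d+1)P_U\cdot C<-(K_U+\Gamma_U)\cdot C\le2d.
$$
Since $P_U$ is Cartier, $P_U\cdot C=0$. Thus both $L_U$ and the pullback of $A$ vanish on $R$.
The contraction of $R$ is therefore over $X$, hence birational, and $L_U$ is pulled back from a
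Cartier divisor on its target. This step is also a step of an MMP on $K_U+\Gamma_U$, so the
claim holds for the next model.

\medskip
\emph{Step 2.} Next we construct $Z$. Let $U$ be the last model, on which $K_U+\Theta_U$ is nef.
By the base point free theorem,
$$
K_U+\Theta_U+P_U\sim_\Q K_U+\Gamma_U+nP_U
$$
is semi-ample. Let $U\to Z$ be the associated contraction. The nef divisors $K_U+\Theta_U$, $L_U$
and the pullback of $A$ all vanish on the contracted curves. So $U\to X$ factors through a
birational morphism $f\colon Z\to X$. By the base point free theorem over $Z$, every large
multiple of $L_U$ is pulled back from a Cartier divisor on $Z$, and hence so is $L_U$. It follows
that $K_U+\Gamma_U$ is the pullback of $K_Z+\Gamma_Z$, where $\Gamma_Z=\Supp E_Z$ is the pushdown
of $\Gamma$. Thus $(Z,\Gamma_Z)$ is lc, and
$$
N=K_Z+\Gamma_Z+n(L_Z+f^*A)
$$
is ample. The divisor $K_{Z/X}+\Gamma_Z-nE_Z$ is exceptional and ample over $X$, so (3) follows
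from the negativity lemma. By (3), every exceptional divisor of $f$ is a component of $E_Z$.
Hence $\Gamma_Z$ is the reduced exceptional divisor, and (1) and (2) hold as well.

\medskip
\emph{Step 3.} It remains to bound $E_Z=\sum e_FF$, where $F$ runs over the components of
$\Gamma_Z$. By \ref{ss-mmp}(2), the ample divisor $N|_{F^\nu}$ is the sum of
$K_{F^\nu}+\Gamma_{F^\nu}$ and a nef Cartier divisor. So Theorem \ref{t-BZ} gives
$N^{d-1}\cdot F\ge\alpha$ for some $\alpha>0$ depending only on $d$. Since $L_Z$ is nef and
$L_X\preceq A$, we get
\begin{align*}
\alpha\sum e_F&\le N^{d-1}\cdot E_Z\le N^{d-1}\cdot f^*A\le\vol(N+f^*A)\\
&\le\vol(K_X+nL_X+(n+1)A)\le(2n+2)^dr.\qedhere
\end{align*}
\end{proof}

\subsection{Boundedness of the model}
We now trade the nef divisor for a usual boundary.

\begin{prop}\label{p-bounded}
The variety $Z$ of Proposition \ref{p-model} has a very ample divisor $A_Z$ with
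$$
A_Z^d\le s\quad\text{and}\quad(\Gamma_Z+f^*A)\cdot A_Z^{d-1}\le s,
$$
where $s\in\N$ depends only on $d,r$.
\end{prop}
\begin{proof}
\emph{Step 1.} We first define the boundary. Put
$$
t=\frac1{2(n+1)c},\qquad m=\frac nt-1.
$$
These numbers depend only on $d,r$, and $t(m+1)=n$. We may assume that the exceptional locus of
$\phi$ has simple normal crossings, that $\phi$ factors through $\psi\colon W\to Z$, and that
$\cJ_{mL}\cdot\cO_W=\cO_W(-J)$. Then $E=\psi^*E_Z$, and Lemma \ref{l-ideal} applied to $mL$ gives
$$
mE-K_{W/X}\le J\le mE.\leqno(*)
$$
Let $G$ be the divisor of a general section of $\cJ_{mL}\otimes\cO_X(K_X+mL_X+(d+1)A)$, and let
$H\in|(m+1)A|$ be general. By the same lemma, $\phi^*G=J+G'$ with $G'$ a general member of a base
point free system. So $G'+\phi^*H$ is reduced, has no exceptional component, and together with
the exceptional locus of $\phi$ has simple normal crossings. Define
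$$
\Delta=\Gamma_Z-nE_Z+tf^*(G+H).
$$

\medskip
\emph{Step 2.} We check that $\Delta$ is effective with non-zero coefficients at least $t$. The
components that are not exceptional over $X$ have coefficient $t$. By the lower bound in $(*)$
and Proposition \ref{p-model}(3),(4), the exceptional part of $\Delta$ is
$$
\Gamma_Z+t\big(\psi_*J-(m+1)E_Z\big)\ge\Gamma_Z-t(K_{Z/X}+E_Z)
\ge\Gamma_Z-t(n+1)E_Z\ge\tfrac12\Gamma_Z.
$$

\medskip
\emph{Step 3.} We check that $(Z,\Delta)$ is $t$-lc. Write $K_W+\Lambda=\psi^*(K_Z+\Gamma_Z)$. The
divisor $\Lambda$ is exceptional over $X$. Its coefficients are at most $1$ because
$(Z,\Gamma_Z)$ is lc, and $\Lambda\le nE$ by Proposition \ref{p-model}(3). Hence
$\Lambda\le\Supp E$. Now $\psi^*(K_Z+\Delta)=K_W+\Delta_W$, where
\begin{align*}
\Delta_W&=\Lambda+t\big(J-(m+1)E\big)+t(G'+\phi^*H)\\
&\le\Supp E-tE+t(G'+\phi^*H)
\end{align*}
by the upper bound in $(*)$. As $E$ is integral and $t\le\frac12$, no coefficient of $\Delta_W$
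exceeds $1-t$. Its support has simple normal crossings, so $(Z,\Delta)$ is $t$-lc.

\medskip
\emph{Step 4.} Finally we check ampleness and conclude. Put $\Delta_0=\Delta-tf^*H\ge0$. Then
$(Z,\Delta_0)$ is klt, and $K_Z+\Delta_0$ is ample over $X$ by Proposition \ref{p-model}(2). In
particular $f^*A\cdot C\ge1$ for every $(K_Z+\Delta_0)$-negative curve $C$. By the cone theorem
and \ref{ss-mmp}(1), the divisor $K_Z+\Delta_0+kf^*A$ is nef for $k=2d$. It is ample for $k\gg0$,
hence for all $k>2d$. Taking $k=n$ shows that $K_Z+\Delta$ is ample.

The couples $(X,\Supp f_*\Delta)$ are bounded, since $G+H\preceq(2m+d+3)A$. By Theorem
\ref{t-HMX}(2), the couples $(Z,\Supp\Delta)$ are bounded too. This proves the proposition,
because $\Supp\Delta\ge\Gamma_Z+f^*H$.
\end{proof}

\subsection{Proof of Theorem \ref{t-descent}}
What is left is a reduction to the setting of \ref{ss-setup}, along the lines of
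\cite[Section 3]{HMX1}.

\begin{proof}[Proof of Theorem \ref{t-descent}]
Throughout, bounded means bounded in terms of $d,\Phi,v$. We may assume $1\in\Phi$. Let $\delta$
be the least positive element of $\Phi$.

\medskip
\emph{Step 1.} We start by bounding degrees. Take $X'$ and $B'$ as in \ref{ss-gpairs}, and put
$$
P=K_{X'}+B'+M',\qquad S=\Supp B',\qquad L=\sum\lceil\mu_i\rceil M_i'.
$$
Then $0<\vol(P)<v$. By Theorem \ref{t-BZ} we may assume that $X'$ carries a base point free
divisor $H\preceq mP$ defining a birational morphism $X'\to V$, with $m$ bounded. (Passing to a
higher log resolution only adds an effective exceptional divisor to the pullback of $P$.)

By vanishing, $h^0(K_{X'}+jH)$ is a polynomial of degree $d$ in $j\ge1$, so it is non-zero for
some $j\le d+1$. Therefore $B'+M'\preceq P+(d+1)H$. Moreover $S\le\frac1\delta B'$ and
$L\preceq\frac2\delta M'$. Thus each of $K_{X'},H,S,L$ is $\preceq aP$ for a bounded $a$. By
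\ref{ss-vol}(1) and Theorem \ref{t-HMX}(1), the numbers
$$
H^d,\qquad L\cdot H^{d-1},\qquad S\cdot H^{d-1}
$$
are bounded. By \ref{ss-vol}(2), $L\preceq bH$ for a bounded $b\in\N$.

\medskip
\emph{Step 2.} Next we descend $L$. Let $H_V$ be the hyperplane class of $V$, and $S_V$ the
codimension one part of the image of $S$. Lemma \ref{l-res} applied to $V,H_V,S_V$ gives
$g\colon Y\to V$, a divisor $\Sigma_Y$, and a very ample $A$. Pull $L$ back to a common
resolution $W$ of $X'$ and $Y$. Its pushdown to $Y$ satisfies $L_Y\preceq bg^*H_V\preceq bA$.
After replacing $A$ by $bA$, the data $W\to Y$, $L$, $A$ are as in \ref{ss-setup} with $r$
bounded. Let $f\colon Z\to Y$, $A_Z$ and $s$ be given by Propositions \ref{p-model} and
\ref{p-bounded}.

Let $\Sigma_Z$ be $\Gamma_Z$ plus the birational transform of $\Sigma_Y$. We have
$\Sigma_Z\le\Gamma_Z+f^*\Sigma_Y$ and $L_Z\le f^*L_Y$, while $\Sigma_Y\preceq A$ and
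$L_Y\preceq A$. So $\Sigma_Z\cdot A_Z^{d-1}$ and $L_Z\cdot A_Z^{d-1}$ are at most $s$. By
\ref{ss-vol}(2), $L_Z\preceq(ds+1)A_Z$.

\medskip
\emph{Step 3.} Lastly we resolve $Z$. Lemma \ref{l-res} applied to $Z,A_Z,\Sigma_Z$ gives
$h\colon\overline X\to Z$, a divisor $\Sigma$, and a very ample $\overline A$. Take a general
$\overline H\in|(ds+1)\overline A|$ and put $\overline\Sigma=\Sigma+\overline H$. The couples
$(\overline X,\overline\Sigma)$ are log smooth and bounded. As $L$ descends to $\overline X$, so
does each $M_i'$, by \ref{ss-descent}. Moreover
$$
\sum\mu_i\overline M_i\preceq\sum\lceil\mu_i\rceil\overline M_i=h^*L_Z\preceq\overline H.
$$

Let $D$ be a prime divisor on $\overline X$ not contained in $\overline\Sigma$. By construction,
its image on $V$ has codimension one and is not contained in $S_V$. So $D$ appears on the
normalisation of $V$, hence on $X'$, and it is not a component of $S$. This means that $D$ is
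neither contracted by $\overline X\bir X$ nor a component of the birational transform of $B$.
\end{proof}

\section{\bf DCC of volumes}

We first compare volumes over one log smooth couple. Theorem \ref{t-descent} then reduces
Theorem \ref{t-dcc} to that case.

\subsection{Volumes over a fixed couple}\label{ss-toroidal}
Let $(V,\Sigma)$ be a log smooth couple of dimension $d$. A prime divisor $D$ over $V$ is
\emph{toroidal} if $a(D,V,\Sigma)=0$; for all other $D$ we have $a(D,V,\Sigma)\ge1$. Finitely many
toroidal divisors can always be extracted by repeatedly blowing up strata.

We recall their description by weights (cf. \cite[Sections 3 and 5]{JM}). Let $\sigma$ be a
stratum of codimension $k$, and let $w\in(\Z^{\ge0})^k$ be primitive. Give the weights $w$ to the
$k$ components of $\Sigma$ through $\sigma$. The resulting monomial valuation at the generic point
of $\sigma$ is the order along a toroidal divisor $D_{\sigma,w}$, and every toroidal divisor has
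this form. If $w'\le w$ coordinatewise, the definition of monomial valuations gives
$$
\ord_{D_{\sigma,w'}}G\le\ord_{D_{\sigma,w}}G\quad
\text{for every $\R$-divisor $G\ge0$ on $V$.}\leqno(**)
$$

Let $b$ be a function from toroidal divisors to $[0,1]$, and $N$ an $\R$-divisor on $V$. For
$m\in\N$, let $R_m(b,N)$ be the vector space consisting of $0$ and the rational functions $u$
such that
$$
G_u:=\Div(u)+m(K_V+\Sigma+N)\ge0
$$
and $\ord_DG_u\ge m(1-b(D))$ for all toroidal $D$. Put
$$
\vol(b,N)=\limsup_{m\to\infty}\frac{\dim R_m(b,N)}{m^d/d!}.
$$

\begin{lem}\label{l-sections}
Let $\rho\colon U\to V$ be a birational morphism from a smooth projective variety, and $B_U$ a
divisor with coefficients in $[0,1]$ and $\rho_*B_U\le\Sigma$. For toroidal $D$, put
$b(D)=\mu_DB_U$ if $D$ appears on $U$, and $b(D)=1$ otherwise. Then
$$
\vol(K_U+B_U+\rho^*N)=\vol(b,N).
$$
\end{lem}
\begin{proof}
A function $u$ is a section of $m(K_U+B_U+\rho^*N)$ exactly when
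$$
\ord_DG_u\ge m\big(1-a(D,V,\Sigma)-\mu_DB_U\big)
$$
for all prime divisors $D$ on $U$. When $D$ is not exceptional over $V$ the right side is
non-negative, so these conditions force $G_u\ge0$. Once $G_u\ge0$, the condition at each
non-toroidal $D$ is automatic. So is the condition defining $R_m(b,N)$ at each toroidal $D$ that
does not appear on $U$. Hence the space of sections is $R_m(b,N)$.
\end{proof}

\begin{lem}\label{l-order}
Let $b_1,b_2,\dots$ be functions as in \ref{ss-toroidal}, with values in a DCC set $\Psi$. Then
there are $i<j$ such that $\vol(b_i,N)\le\vol(b_j,N)$ for every $N$.
\end{lem}
\begin{proof}
\emph{Step 1.} We recall a fact about ordered sets (cf. \cite[Section 1]{AP}). The words increasing
and decreasing are used in the weak sense. Call a partially ordered set $Q$ \emph{Noetherian} if
every sequence in it has an increasing subsequence. Higman's lemma \cite{Hi} says that the finite
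words in a Noetherian $Q$ again form a Noetherian set, where $(x_l)\le(y_l)$ means that
$x_l\le y_{\tau(l)}$ for some strictly increasing map $\tau$ of indices.

It follows that the decreasing sequences in $Q$, ordered term by term, form a Noetherian set.
Indeed, such a sequence is eventually constant, so it consists of a finite word followed by its
final value. By Higman's lemma it suffices to show that $x\le y$ whenever the word and the final
value of $x$ are at most those of $y$. Within the word of $x$ we have $x_l\le y_{\tau(l)}\le y_l$,
because $\tau(l)\ge l$. Beyond it, $x_l$ is at most the final value of $y$, hence at most $y_l$.
By induction on $k$, the decreasing functions $(\Z^{\ge0})^k\to\Psi\cup\{1\}$, ordered pointwise,
form a Noetherian set.

\medskip
\emph{Step 2.} We apply this to the decreasing functions
$$
\beta_{i,\sigma}(w)=\min\{b_i(D_{\sigma,w'})\mid w'\le w,\ w'\text{ primitive}\},
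\qquad\beta_{i,\sigma}(0)=1.
$$
As there are finitely many strata, we find $i<j$ with $\beta_{i,\sigma}\le\beta_{j,\sigma}$ for all
$\sigma$. So for each toroidal $D=D_{\sigma,w}$ there is $D'=D_{\sigma,w'}$ with $w'\le w$ and
$b_i(D')\le b_j(D)$. If $0\neq u\in R_m(b_i,N)$, then $(**)$ gives
$$
\ord_DG_u\ge\ord_{D'}G_u\ge m(1-b_i(D'))\ge m(1-b_j(D)).
$$
Thus $R_m(b_i,N)\subseteq R_m(b_j,N)$ for all $m$ and $N$.
\end{proof}

\subsection{Proof of Theorem \ref{t-dcc}}
The passage to a single fibre below follows \cite{HMX1}\cite{Fi}\cite{B}.

\begin{proof}[Proof of Theorem \ref{t-dcc}]
Suppose that $(X_i,B_i+M_i)\in\mathcal G_{glc}(d,\Phi)$ have strictly decreasing volumes $v_i$. We
pass to subsequences freely.

\medskip
\emph{Step 1.} We first place all the data in one family. Theorem \ref{t-descent} gives bounded log
smooth couples $(V_i,\Sigma_i)$ to which the nef parts descend as
$\sum_l\mu_{i,l}\overline M_{i,l}$. Choose very ample $A_i$ with $A_i^d$ and
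$\Sigma_i\cdot A_i^{d-1}$ bounded. By the last assertion of that theorem,
$\sum_l\mu_{i,l}\overline M_{i,l}\cdot A_i^{d-1}$ is bounded. Discard the numerically trivial
$\overline M_{i,l}$, which do not affect volumes. The others have positive integral degree, so their
number and their degrees are bounded. We may assume that their number is constant and that each
$\mu_{i,l}$ increases with $i$.

The systems $|K_{V_i}+(d+1)A_i|$ and $|K_{V_i}+\overline M_{i,l}+(d+1)A_i|$ have bounded degree, and
they are base point free by Lemma \ref{l-ideal}(1) with $W=X$. Add a general member of each to
$\Sigma_i$. Then $\overline M_{i,l}$ is linearly equivalent to a combination of components of
$\Sigma_i$ with coefficients $0,\pm1$.

By boundedness we may assume that $(V_i,\Sigma_i)$ is the fibre over a point $t_i$ of one pair
$(\mathcal V,\Sigma)$, projective and log smooth over a smooth variety $T$. After a finite \'etale
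base change, all strata have irreducible fibres. This identifies the strata, and hence the toroidal
divisors, of all fibres with those of $(\mathcal V,\Sigma)$. As there are finitely many combinations
as above, we may also assume that there are divisors $N_l$ on $\mathcal V$ with
$N_l|_{V_i}\sim\overline M_{i,l}$ for all $i$.

\medskip
\emph{Step 2.} Next we move each volume to the fibre over $t_1$. Take a log resolution $X_i'$ of
$(X_i,B_i)$ dominating $V_i$, with $B_i'$ as in \ref{ss-gpairs}. The pushdown of $B_i'$ to $V_i$ is
at most $\Sigma_i$, by Theorem \ref{t-descent}. So Lemma \ref{l-sections} gives
$$
v_i=\vol\Big(b_i,\sum_l\mu_{i,l}\overline M_{i,l}\Big)\quad\text{on }(V_i,\Sigma_i),
$$
where $b_i$ takes values in $\Phi\cup\{0,1\}$, and $b_i(D)<1$ for only finitely many $D$.

Fix $i$, and extract these $D$ by a composition $\mathcal U\to\mathcal V$ of blowups of strata. Let
$\mathcal B=\sum b_i(D)D$, summed over the toroidal divisors on $\mathcal U$, and let $N$ be the
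pullback of $\sum_l\mu_{i,l}N_l$. Then $(\mathcal U,\mathcal B)$ is log smooth over $T$, and $N$ is nef
on the fibres over $t_1$ and $t_i$. We claim that $K_{\mathcal U}+\mathcal B+N$ has the same volume on
these two fibres. By continuity, it suffices to prove this after approximating the $b_i(D)$ and
$\mu_{i,l}$ by rational numbers and adding a small ample $\Q$-divisor to $N$. Then $N$ is ample over
an affine neighbourhood of $\{t_1,t_i\}$. By Bertini's theorem, over a smaller neighbourhood
$\mathcal B+N$ is $\Q$-linearly equivalent to a boundary that is log smooth over the base. The claim
now follows from Theorem \ref{t-HMX}(3). Applying Lemma \ref{l-sections} to both fibres, we obtain
$$
v_i=\vol\Big(b_i,\sum_l\mu_{i,l}\overline M_{1,l}\Big)\quad\text{on }(V_1,\Sigma_1).
$$

\medskip
\emph{Step 3.} Finally, Lemma \ref{l-order} on $(V_1,\Sigma_1)$ gives $i<j$ such that
$$
v_i\le\vol\Big(b_j,\sum_l\mu_{i,l}\overline M_{1,l}\Big)
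\le\vol\Big(b_j,\sum_l\mu_{j,l}\overline M_{1,l}\Big)=v_j.
$$
The second inequality holds because, by Lemma \ref{l-sections}, it compares the volume of a divisor
with that of the same divisor plus a nef one. This contradicts $v_i>v_j$.
\end{proof}

\end{document}
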